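\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A short proof that two-point testing rates are nearly attainable\\ for symmetric log-concave mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compton and Valiant proved that a parameter-free, near-linear-time algorithm estimates the center of an unknown mixture of $k$ symmetric log-concave densities nearly at Le Cam's two-point rate. We give a short, self-contained proof for the same algorithm, and save a factor $\log n$. The main observation is that the relative difference between the mixture and its translate, plus a small constant, is a quotient of two explicit monotone functions. This replaces both the reverse data-processing inequality and the piecewise approximations used in the original proof.
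\end{abstract}

\section{Introduction}

Let $p=p_1+\dots+p_k$ be a probability density on $\R$, where each $p_i$ is even and log-concave. The mixture weights are absorbed into the $p_i$. Each $p_i$ is nonincreasing on $[0,\infty)$. We observe $n$ independent samples from $p(\cdot-\mu)$ and estimate $\mu$ without knowing $p$ or $k$. Write $P$ for the law with density $p$, and let
\[
H(s)=\frac12\int_\R\Bigl(\sqrt{p(x)}-\sqrt{p(x+s)}\Bigr)^2dx,
\qquad
\omega_p(\eta)=\sup\{s\ge0: H(s)\le\eta\}
\]
be the squared Hellinger distance to a translate and the Hellinger modulus. By Le Cam's two-point method, an error of order $\omega_p(1/n)$ is unavoidable even when $p$ is known. Throughout, $\log=\log_2$.

\begin{theorem}\label{thm:main}
Let $\hat\mu$ be the output of the Compton--Valiant algorithm \cite[Algorithms 2 and 3]{CV}, restated in Section~\ref{sec:alg}. For all $n,k\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
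\[
|\hat\mu-\mu|\le\frac12\,\omega_p\Bigl(C\,\frac kn\,\log(2n/\delta)\,\log(2n)\Bigr),
\qquad C=10^6 .
\]
The algorithm takes only the samples as input and always runs in time $O(n\log n\log\log n)$.
\end{theorem}

\paragraph{Previous results.}
The main theorem of Compton and Valiant \cite[Theorem 1.4]{CV} is this statement with $\log^2(2n)$ in place of $\log(2n)$ and an unspecified constant. It follows from Theorem~\ref{thm:main} because $\omega_p$ is nondecreasing.

The difficult step is to show that a single interval detects much of $H(s)$. The proof in \cite{CV} starts from the reverse data-processing inequality of \cite{BNOP,PJL} and reworks its proof to allow approximate likelihood-ratio thresholds. It then approximates each component density (using \cite{CDSS}) and each component likelihood ratio by a step function. Finally, it controls the set where these approximations fail and recombines them by a case analysis.

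To my knowledge, that is the only previous proof for mixtures. Compton and Li \cite{CL} give a two-page presentation of the reverse data-processing inequality. Compton and Schramm \cite{CS} use the interval result of \cite{CV} as a tool for linear regression. For $k=1$, and more generally for symmetric unimodal densities with monotone hazard rate, Wang and Gao \cite{WG} obtain the optimal rate $\omega_p(O(\log(1/\delta)/n))$. They use a different estimator, which depends on $\delta$, and their theorem does not cover general mixtures.

\paragraph{What is new.}
The new ingredient is the factorization \eqref{eq:AB}. It reduces the difficult step to the pigeonhole principle (Lemma~\ref{lem:interval}), with no reverse data-processing inequality and no approximating densities. It also loses only one logarithm, which is optimal for this step (Section~\ref{sec:sharp}). We use the resulting pointwise bound directly on a dyadic block of sample points, so the interval-splitting lemmas of \cite{CV} are not needed either.

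The algorithm and the plan of comparing counts in mirror-image intervals are due to \cite{CV}, as are the domination arguments behind the sweep in Section~\ref{sec:alg}. Lemma~\ref{lem:conc} is standard. Sections~\ref{sec:interval}--\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:main} and rely on no cited result.

\section{One interval detects the shift}\label{sec:interval}

\begin{lemma}\label{lem:interval}
For $s>0$ and $0<\eps\le1$, there are an interval $I\subseteq[0,\infty)$ and $\tau\in[0,1]$ such that
\[
p(x+s)\le(1-\tau)\,p(x)\ \text{ on } I,
\qquad
H(s)\le4\eps^2+160\,k\log(2/\eps)\,\tau^2P(I).
\]
\end{lemma}

\begin{proof}
For $x\ge0$, with the convention $0/0=0$, put
\[
u(x)=1-\frac{p(x+s)}{p(x)},\qquad u_i(x)=1-\frac{p_i(x+s)}{p_i(x)} .
\]
These functions take values in $[0,1]$, and $up=\sum_iu_ip_i$. Each $u_i$ is nondecreasing, by log-concavity.

The integrand $g(x)=(\sqrt{p(x)}-\sqrt{p(x+s)})^2$ is symmetric about $-s/2$. For $0\le x\le s/2$ we have $p(x)\ge p(s-x)\ge p(s+x)$, so $g(-x)\le g(x)$. On $[0,\infty)$ we have $g=(1-\sqrt{1-u})^2p\le u^2p$. Hence
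\begin{equation}\label{eq:H}
H(s)=\int_{-s/2}^\infty g\le2\int_0^\infty u^2p .
\end{equation}
Call an interval \emph{flat} if $\sup(u+\eps)\le2\inf(u+\eps)$ on it. We split $[0,\infty)$ into three intervals, according to the value of the nonincreasing function $sp(x)$.

\smallskip
\emph{The tail $\{sp<\eps^2\}$ is negligible.} If $t$ is its left endpoint, then
\[
\int_t^\infty u^2p\le\int_t^\infty\bigl(p(x)-p(x+s)\bigr)\,dx=\int_t^{t+s}p\le\eps^2 .
\]

\emph{The head $\{sp>1\}$ is flat.} Indeed, $p(x+s)\le p(s)\le1/(2s)$, so $\frac12\le u\le1$ there.

\smallskip
\emph{The middle $\{\eps^2\le sp\le1\}$ splits into few flat intervals.} Let $V=\prod_i(u_i+\eps)$. Then
\begin{equation}\label{eq:AB}
u+\eps=\frac AB,\qquad\text{where}\quad
A=\frac{(u+\eps)p}{V}=\sum_i\frac{p_i}{\prod_{j\ne i}(u_j+\eps)},\qquad B=\frac pV .
\end{equation}
Both $A$ and $B$ are positive and nonincreasing, because the $p_i$ are nonincreasing and the $u_j$ are nondecreasing. So the sets $\{2^m\le AB<2^{m+1}\}$, $m\in\mathbb Z$, cut the middle into intervals. For $x<y$ in one of them, the ratios $A(x)/A(y)$ and $B(x)/B(y)$ are at least $1$ and have product at most $2$. Their quotient therefore lies in $[\frac12,2]$, so the interval is flat. Since $\eps^k\le V\le2^k$,
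\[
4^{-k}\eps^5\le s^2AB=\frac{(u+\eps)(sp)^2}{V^2}\le2\eps^{-2k}.
\]
Thus at most $(2k+5)\log(2/\eps)+2$ of these intervals are nonempty.

\smallskip
Counting the head, we have partitioned everything but the tail into at most $10k\log(2/\eps)$ flat intervals $I$, of total mass at most $\frac12$. Let $\tau_I=\inf_Iu$. On $I$, flatness gives $u\le2\tau_I+\eps$, so $u^2\le8\tau_I^2+2\eps^2$. By \eqref{eq:H},
\[
H(s)\le4\eps^2+16\sum_I\tau_I^2P(I).
\]
Choose the interval with the largest term. (If the sum is empty, take $\tau=0$ and any $I$.)
\end{proof}

\section{Counts in intervals}

Let $N(J)$ be the number of points in $J$ among $n$ independent samples from $P$. Set
\[
\lambda=3\sqrt{\log(2n/\delta)} .
\]

\begin{lemma}\label{lem:conc}
With probability at least $1-\delta$, every interval $J$ satisfies $\bigl|\sqrt{N(J)}-\sqrt{nP(J)}\bigr|\le\lambda$.
\end{lemma}

\begin{proof}
We start with Chernoff's argument. A binomial variable $Z$ with mean $m>0$ satisfies $\mathbb E z^Z\le e^{m(z-1)}$ for $z>0$. Markov's inequality with $z=y/m$ bounds $\Pr(Z\ge y)$ for $y\ge m$, and $\Pr(Z\le y)$ for $0<y\le m$, by
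\[
e^{\,y-m-y\ln(y/m)}\le e^{-(\sqrt y-\sqrt m)^2}.
\]
Here we used $\ln z\ge2(1-z^{-1/2})$. Hence $\Pr(|\sqrt Z-\sqrt m|>t)\le2e^{-t^2}$.

By the quantile transform we may assume that $P$ is uniform on $(0,1)$. Cut $(0,1)$ into $n$ equal cells and take $t=\sqrt{2\log(2n/\delta)}$. With probability at least $1-2n^2e^{-t^2}\ge1-\delta$, every union of consecutive cells satisfies the claim with $t$ in place of $\lambda$. Every interval lies between two such unions (the inner one possibly empty) that differ by at most two cells. It therefore satisfies the claim with $t+\sqrt2\le\lambda$.
\end{proof}

\section{The algorithm and its running time}\label{sec:alg}

Sort the samples as $X_1\le\dots\le X_n$, and put $X_i=-\infty$ for $i\le0$. Fix a threshold $\gamma>0$. For each power of two $\ell\le n$ with $\sqrt\ell>\gamma$, define
\[
c=\bigl\lceil(\sqrt\ell-\gamma)^2\bigr\rceil,\qquad
a_i=X_i-X_{i-c},\qquad b_i=X_{i+\ell-1}-X_i\qquad(1\le i\le n-\ell+1).
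\]
Call a pair $(i,j)$ \emph{admissible} if $i\le j$ and $a_i>b_j$. Such a pair shows a sparse interval to the left of a crowded one. This suggests that $\mu$ lies to the right of the pair's \emph{midpoint} $(X_i+X_j)/2$.

Let $L(\gamma)$ be the largest midpoint of an admissible pair, over all $\ell$, or $-\infty$ if there is none. Let $U(\gamma)$ be the negative of the same quantity computed from the negated samples. Let $\Gamma$ consist of $\sqrt{n+1}$ and all smaller numbers of the form $2^m/\sqrt n$, $m=0,1,\dots$.

\begin{quote}
\textbf{Algorithm \cite{CV}.} Find the least $\hat\gamma\in\Gamma$ with $L(\hat\gamma)\le U(\hat\gamma)$. Output any real $\hat\mu\in[L(\hat\gamma),U(\hat\gamma)]$.
\end{quote}

Increasing $\gamma$ can only remove admissible pairs, and none remain at $\gamma=\sqrt{n+1}$. So $\hat\gamma$ exists, and binary search finds it with $O(\log\log n)$ evaluations of $L$ and $U$. There are $O(\log n)$ values of $\ell$, so the claimed running time follows if each takes time $O(n)$.

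The sweep of \cite{CV} achieves this. In one backward pass, \emph{mark} each $j$ such that $b_j<b_{j'}$ for all $j'>j$. Then start with an empty stack, and for $m=1,\dots,n-\ell+1$ do the following.
\begin{enumerate}
\item Pop while $a_{\rm top}\le a_m$. Then push $m$.
\item If $m$ is marked, pop while $a_{\rm top}\le b_m$, and then record $({\rm top},m)$ if the stack is nonempty.
\end{enumerate}
Each index is pushed once, so the time is $O(n)$. Every recorded pair is admissible.

To see that the largest midpoint is recorded, take an admissible pair $(i,j)$ attaining it, with $i+j$ maximal. By maximality, $j$ is marked and $a_m<a_i$ for $i<m\le j$. Every marked $m\le j$ also has $b_m\le b_j<a_i$. So $i$ is still on the stack after round $j$, and the pair recorded in that round has midpoint at least $(X_i+X_j)/2$.

\section{Proof of the error bound}\label{sec:proof}

By translation, assume $\mu=0$. We work on the event of Lemma~\ref{lem:conc} and assume that the samples are distinct, as they are almost surely. These conditions are invariant under negating the samples, so each bound on $L$ gives the reflected bound on $U$. For intervals $J_1,J_2$ and $\tau\in[0,1]$, Lemma~\ref{lem:conc} and $\sqrt{1-\tau}\le1-\tau/2$ give
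\begin{equation}\label{eq:compare}
P(J_1)\le(1-\tau)P(J_2)\quad\Longrightarrow\quad
\sqrt{N(J_1)}\le(1-\tau/2)\sqrt{N(J_2)}+2\lambda .
\end{equation}

\paragraph{Step 1: $\hat\gamma\le4\lambda$.}
Let $\gamma\ge2\lambda$, and suppose that an admissible pair $(i,j)$ has midpoint $\theta>0$. The intervals $J=[X_j,X_j+b_j]\subseteq[\theta,\infty)$ and $J'=[X_i-b_j,X_i)$ are mirror images about $\theta$, up to an endpoint. Since $|2\theta-x|\le x$ for $x\ge\theta$, we have $P(J)\le P(J')$. Also $N(J)\ge\ell$, while $J'\subseteq(X_{i-c},X_i)$ gives $N(J')\le c-1<(\sqrt\ell-\gamma)^2$. Now \eqref{eq:compare} with $\tau=0$ yields $\sqrt\ell<\sqrt\ell-\gamma+2\lambda$, a contradiction.

Hence $L(\gamma)\le0\le U(\gamma)$ for every $\gamma\ge2\lambda$. The grid $\Gamma$ starts below $2\lambda$ and its consecutive ratios are at most $2$, so $\hat\gamma\le4\lambda$.

\paragraph{Step 2: distant centers are excluded.}
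Let $\eta=C\frac kn\log(2n/\delta)\log(2n)$. We may assume $\omega_p(\eta)<\infty$. Fix any $s>\omega_p(\eta)$, so that $H(s)>\eta$. Lemma~\ref{lem:interval} with $\eps=n^{-1/2}$ gives $I$ and $\tau$ with
\[
\tau^2\,nP(I)\ge\frac{n\eta-4}{160\,k\log(2n)}\ge3600\log(2n/\delta)=(20\lambda)^2 .
\]
Thus $\tau\sqrt{N(I)}\ge19\lambda$. Let $\ell$ be the largest power of two not exceeding $N(I)$. Then $\tau\sqrt\ell>12\lambda$, and in particular $\sqrt\ell>\hat\gamma$. We exhibit an admissible pair for this $\ell$ and the threshold $\hat\gamma$.

Let $J=[X_j,X_{j+\ell-1}]\subseteq I$ be spanned by $\ell$ consecutive samples. Let $J'=-s-J$ be its mirror image about $-s/2$. Then $P(J')=P(J+s)\le(1-\tau)P(J)$, so by \eqref{eq:compare},
\[
\sqrt{N(J')}\le(1-\tau/2)\sqrt\ell+2\lambda<\sqrt\ell-4\lambda\le\sqrt\ell-\hat\gamma .
\]
Hence $N(J')<c$.

Let $i$ be the least index with $X_i>\max J'=-s-X_j$. We have $i\le j$ because $X_j\ge0$. The $c$ values $X_{i-c},\dots,X_{i-1}$ are at most $\max J'$ and cannot all lie in $J'$, so $X_{i-c}<\min J'$. Therefore $a_i$ exceeds the length $b_j$ of $J'$. So $(i,j)$ is admissible, and its midpoint exceeds $-s/2$.

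It follows that $\hat\mu\ge L(\hat\gamma)>-s/2$, and by reflection $\hat\mu\le U(\hat\gamma)<s/2$. Letting $s\downarrow\omega_p(\eta)$ proves Theorem~\ref{thm:main}. \qed

\begin{remark}[Point masses]
The setting of \cite{CV} is that of densities, but a footnote there allows a component to be an atom at the center. The proof covers this too. An atom of mass $w$ adds $w$ to $H(s)$. Run the proof of Lemma~\ref{lem:interval} on $(0,\infty)$ for the at most $k-1$ other components; it uses only $\int p\le1$. Then add the piece $I=\{0\}$ with $\tau_I=1$. Lemma~\ref{lem:conc}, Section~\ref{sec:alg} and Step~1 allow ties. In Step~2, $N(J)=\ell$ can fail only if $I=\{0\}$. In that case $P(J')=0$, so $\sqrt{N(J')}\le\lambda<\sqrt\ell-4\lambda$ still holds.
\end{remark}

\section{Complement: the interval bound is sharp}\label{sec:sharp}

This section is not needed for Theorem~\ref{thm:main}. Let
\[
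W(s)=\sup_I\Bigl(\sqrt{P(I)}-\sqrt{P(I+s)}\Bigr)^2,
\]
where $I$ ranges over all intervals. The interval in Lemma~\ref{lem:interval} gives $W(s)\ge\tau^2P(I)/4$. Taking $\eps^2=H(s)/8$, we obtain
\begin{equation}\label{eq:W}
W(s)\ge\frac{H(s)}{640\,k\log(32/H(s))}.
\end{equation}
The denominator in \cite[Corollary 2.18]{CV} has order $k\log(4k/H(s))\log(4/H(s))$. Wang and Gao \cite{WG} showed, using the triangle density, that one logarithm is needed when $k=1$. The next example shows that the full product in \eqref{eq:W} is needed. It concerns \eqref{eq:W} only: we do not claim that the logarithms in Theorem~\ref{thm:main} are optimal. All implied constants below are absolute.

\begin{proposition}
For each $k\ge1$ there is a mixture of $k+1$ even log-concave densities such that $W(s)\lesssim H(s)/\bigl(k\log(32/H(s))\bigr)$ for all $0<s\le(2k)^{-4}$.
\end{proposition}

\begin{proof}
Let $p$ be proportional to $e^{-|x|}+r(x)$, where
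\[
r(x)=\sum_{i=1}^k\min\Bigl\{\sqrt{(i/k-|x|)_+},\ 1/k\Bigr\}.
\]
Each summand is concave on its support, hence log-concave. Since $0\le r\le\mathbf 1_{[-1,1]}$, we have $p(x)\asymp e^{-|x|}$.

On $[0,\infty)$, the $i$th summand varies only in the cell $[(i-1)/k,i/k]$, where it drops by $1/k$. Across an interval of length $d$, whole cells therefore change $r$ by at most $\min(d,1)$, and each of at most two partial cells changes it by at most $\sqrt d$. As $r$ is even, $|r(a)-r(b)|\le3\sqrt{b-a}$ for all $a<b$. With $m=\min_{x\in[a,b]}|x|$, it follows that
\[
|p(a)-p(b)|^2\lesssim e^{-m}\min(1,b-a)\lesssim P([a,b]).
\]
So $t\mapsto\sqrt{P([a+t,b+t])}$ has derivative $O(1)$, and $W(s)\lesssim s^2$.

For $x=i/k-y$ with $s\le y\le k^{-2}$, the $i$th summand alone gives $p(x)-p(x+s)\gtrsim\sqrt y-\sqrt{y-s}\ge s/(2\sqrt y)$. Since $p\lesssim1$, summing over $i$ gives
\[
H(s)\gtrsim k\int_s^{k^{-2}}\frac{s^2}{y}\,dy\gtrsim ks^2\log(1/s).
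\]
In particular $\log(32/H(s))\lesssim\log(1/s)$, and the claim follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BNOP}
A.~Bhatt, B.~Nazer, O.~Ordentlich and Y.~Polyanskiy.
Information-distilling quantizers.
\emph{IEEE Transactions on Information Theory} 67, 2021.

\bibitem{CDSS}
S.-O.~Chan, I.~Diakonikolas, R.~Servedio and X.~Sun.
Efficient density estimation via piecewise polynomial approximation.
\emph{STOC}, 2014.

\bibitem{CL}
S.~Compton and J.~Li.
Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more.
arXiv:2606.11469, 2026.

\bibitem{CS}
S.~Compton and T.~Schramm.
Algorithms for adaptive and heteroskedastic linear regression at the computational threshold.
arXiv:2608.18402, 2026.

\bibitem{CV}
S.~Compton and G.~Valiant.
Attainability of two-point testing rates for finite-sample location estimation.
arXiv:2502.05730, 2025.

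\bibitem{PJL}
A.~Pensia, V.~Jog and P.-L.~Loh.
Communication-constrained hypothesis testing: optimality, robustness, and reverse data processing inequalities.
\emph{IEEE Transactions on Information Theory} 70, 2024.

\bibitem{WG}
Q.~Wang and C.~Gao.
Instance-optimal adaptive location estimation via multiscale mid-summaries.
arXiv:2609.20749, 2026.

\end{thebibliography}
\end{document}
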